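\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}

\title{A short proof of the Li--Dai approximation of\\
fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Dai showed that fractional Brownian motion with Hurst index
$H>1/2$ is a weak limit of integrals against the parity of a
two-parameter Poisson process. We give a short, self-contained proof.
Tightness comes from one second-moment inequality, valid for all kernels,
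and the limit is identified by the method of moments.

\medskip
\noindent\textit{Keywords:} fractional Brownian motion; method of moments;
Poisson process; weak convergence
\end{abstract}

\section{Introduction}

Let $B^H$ be a fractional Brownian motion of Hurst index $H$, that is, a
continuous Gaussian process with mean zero and
\begin{equation}\label{cov}
\E[B^H(t)B^H(t')]=\tfrac12\bigl(t^{2H}+(t')^{2H}-|t-t'|^{2H}\bigr),
\qquad t,t'\ge0.
\end{equation}
Throughout this paper, $1/2<H<1$.

Many Gaussian processes can be obtained as limits of integrals of Poisson
signs. Stroock \cite{S82} obtained Brownian motion in this way, and Delgado
and Jolis \cite{DJ00} reached $B^H$ by inserting a deterministic kernel.
In the plane, the appropriate noise is $n\sqrt{xy}\,(-1)^{N_n(x,y)}$, where
$N_n$ is a two-parameter Poisson process of intensity $n$. Bardina and Jolis
\cite{BJ00} proved, through a martingale characterization, that its
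primitive converges to the Brownian sheet. Bardina, Jolis and Tudor
\cite{BJT03} then treated kernels of product form. Kernels in $L^p$, $p>2$,
on a bounded rectangle were considered by Bardina, Jolis and
Quer-Sardanyons \cite{BJQ10} and by Bardina and Boukfal \cite{BB25a,BB25b}.
These later works take the convergence to the Brownian sheet as an input.

Li and Dai \cite{LD11} used the planar noise to approximate the
one-parameter process $B^H$. Their kernel is a shift, by a fixed $s>0$, of a
function introduced by Gaigalas \cite{G06}:
\[
g_s(t,x,y)=\int_{-t-s}^{-s}\one_{[0,x]}(u-y)\dd u,
\qquad t\ge0,\ x>0,\ y<0.
\]
With $C_H=H(2H-1)(1-H)(3-2H)$, they proved that the processes
\begin{equation}\label{Yn}
Y_n(t)=n\sqrt{2C_H}\int_0^n\!\!\int_{-n}^0
g_s(t,x,y)\,x^{H-2}\sqrt{x|y|}\,(-1)^{N_n(x,y)}\dd y\dd x
\end{equation}
converge in law to $B^H$. This kernel has unbounded support and is not a
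product. The proof of tightness in \cite{LD11} cuts the support into three
regions and needs five lemmas. The identification of the limit rests on a
version of the Bardina--Jolis theorem, stated without proof as Lemma~2.1
there.

Our aim is a proof that needs neither this decomposition nor the Brownian
sheet. Every correlation of the noise is determined by the area of a
symmetric difference of rectangles, and we make two observations about that
area. First, for two points whose coordinates are not comparable, it is so
large that the correlation is bounded by a function of the first point times
the same function of the second. This reduces tightness to two elementary
integrals. Second, among $2m$ points, it forces the abscissas to cluster in
pairs and the ordinates to cluster in the same pairs. This gives the
Gaussian moments by dominated convergence. Remarks \ref{rem-tight} and
\ref{rem-limit} say which ingredients come from earlier work.

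Section \ref{sec2} states the theorem and fixes the notation. Tightness is
proved in Section \ref{sec3}, and the limit is identified in
Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

Take a Poisson random measure on $\R_+\times\R_-$ whose mean is $n$ times
Lebesgue measure, and let $N_n(x,y)$ be the number of its points in
$[0,x]\times[y,0]$. The following is Theorem~2.1 of \cite{LD11}, together
with the case $s=0$, which our argument covers at no extra cost.

\begin{thm}\label{main}
Let $H\in(1/2,1)$ and $s\ge0$. As $n\to\infty$, the processes $Y_n$ of
\eqref{Yn} converge in law to $B^H$ in $\C[0,1]$.
\end{thm}

Besides basic integration theory and L\'evy's continuity theorem, we use
three textbook facts.
\begin{enumerate}
\item[(i)] Continuous processes $X_n$ with $X_n(0)=0$ are tight in
$\C[0,1]$ if there are $K<\infty$ and $\alpha>1$ such that
$\E|X_n(t)-X_n(t')|^2\le K|t-t'|^\alpha$ for all $n,t,t'$
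\cite[Theorem 12.3]{B68}.
\item[(ii)] Tightness and convergence of the finite-dimensional
distributions imply convergence in law in $\C[0,1]$
\cite[Theorem 8.1]{B68}.
\item[(iii)] If all moments of a sequence of random variables converge to
those of a normal law, then the sequence converges in distribution to that
law \cite[Section 30]{B95}.
\end{enumerate}

It is convenient to replace $y$ by $-y$ and work in $D=(0,\infty)^2$. We
write $z=(x,y)$, $z'=(x',y')$ and $z_i=(x_i,y_i)$ for points of $D$, put
$R_z=[0,x]\times[0,y]$, and denote the area of a set $S$ by $|S|$. Let
$\Pi_n$ be the reflected Poisson measure, so that $\Pi_n(R_z)=N_n(x,-y)$.
For $f\in L^2(D)$, define
\[
\Theta_n(f)=n\int_{(0,n]^2}f(z)\sqrt{xy}\,(-1)^{\Pi_n(R_z)}\dd z,
\qquad
\|f\|_*=\int_D\frac{|f(z)|}{\sqrt{xy}}\dd z\in[0,\infty].
\]
Then $Y_n(t)=\Theta_n(\phi_t)$, where
\begin{equation}\label{phi}
\phi_t(x,y)=\sqrt{2C_H}\,x^{H-2}g_s(t,x,-y)
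=\sqrt{2C_H}\,x^{H-2}\int_s^{s+t}\one_{\{r\le y\le r+x\}}\dd r.
\end{equation}
The last integral is the length of $[s,s+t]\cap[y-x,y]$, so $\phi_t$ is
continuous on $D$. It belongs to $L^2(D)$ by Lemma \ref{kernel} below.

Finally, let
\[
A(z_1,\dots,z_k)=|R_{z_1}\triangle\cdots\triangle R_{z_k}|
\]
be the area covered by an odd number of the rectangles $R_{z_i}$. This is a
continuous function on $D^k$. Only the Poisson points in the oddly covered
set affect the parity of $\sum_i\Pi_n(R_{z_i})$, and
$\E[(-1)^Z]=\e^{-2\lambda}$ for a Poisson variable $Z$ of mean $\lambda$.
Hence
\begin{equation}\label{parity}
\E\prod_{i=1}^k(-1)^{\Pi_n(R_{z_i})}=\e^{-2nA(z_1,\dots,z_k)}.
\end{equation}
This identity is all that we need to know about the Poisson process.

\section{Tightness of $Y_n$ in $\C[0,1]$}\label{sec3}

\begin{prop}\label{tight}
The processes $Y_n$ have continuous paths, and their laws are tight in
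$\C[0,1]$.
\end{prop}

The proof uses one lemma about the noise and one about the kernel.

\begin{lem}\label{second}
For all $n\ge1$ and $f\in L^2(D)$,
\begin{equation}\label{ineq}
\E[\Theta_n(f)^2]\le4\|f\|_2^2+\|f\|_*^2.
\end{equation}
\end{lem}

\begin{proof}
Put $w=\sqrt{xyx'y'}$. By Fubini's theorem and \eqref{parity},
\[
\E[\Theta_n(f)^2]\le
\int_D\int_D|f(z)f(z')|\,n^2w\,\e^{-2nA(z,z')}\dd z'\dd z.
\]
Call $(z,z')$ \emph{near} if both $x'/x$ and $y'/y$ lie in $[1/2,2]$, and
\emph{far} otherwise. Both notions are symmetric in $z$ and $z'$.

The set $R_z\triangle R_{z'}$ contains a strip along the right side of
$R_z\cap R_{z'}$ and another along its top. For a near pair, their areas
give
\[
2A(z,z')\ge2(y\wedge y')|x-x'|+2(x\wedge x')|y-y'|\ge y|x-x'|+x|y-y'|.
\]
Since $2|f(z)f(z')|w\le f(z)^2xy+f(z')^2x'y'$, symmetry shows that the near
pairs contribute at most
\[
\int_Df(z)^2\,n^2xy\int_{\R^2}\e^{-ny|x-x'|-nx|y-y'|}\dd z'\dd z
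=4\|f\|_2^2.
\]

For a far pair, $R_z\cap R_{z'}$ fills at most half of one of the two
rectangles, and thus at most half of their union. Therefore
$2A(z,z')\ge|R_z\cup R_{z'}|\ge\max(xy,x'y')\ge w$. As $\rho^2\e^{-\rho}\le1$
for $\rho\ge0$,
\begin{equation}\label{far}
n^2w\,\e^{-2nA(z,z')}\le n^2w\,\e^{-nw}\le\frac1w
=\frac1{\sqrt{xy}}\cdot\frac1{\sqrt{x'y'}}.
\end{equation}
So the far pairs contribute at most $\|f\|_*^2$.
\end{proof}

\begin{lem}\label{kernel}
There is a constant $c$, depending only on $H$, such that for
$0\le t'\le t$,
\[
\|\phi_t-\phi_{t'}\|_2=(t-t')^H
\qquad\text{and}\qquad
\|\phi_t-\phi_{t'}\|_*\le c\,(t-t')^H.
\]
\end{lem}

\begin{proof}
The function $\phi_t-\phi_{t'}$ is given by \eqref{phi} with $r$ ranging
over $J=[s+t',s+t]$. The intervals $[r,r+x]$ and $[r',r'+x]$ overlap in
length $(x-|r-r'|)_+$. Integrating first in $y$ and then in $x$, we get
\begin{align*}
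\|\phi_t-\phi_{t'}\|_2^2
&=2C_H\int_J\int_J\int_0^\infty x^{2H-4}(x-|r-r'|)_+\dd x\dd r\dd r'\\
&=H(2H-1)\int_J\int_J|r-r'|^{2H-2}\dd r\dd r'=(t-t')^{2H}.
\end{align*}
For the other norm, we integrate in $y$ and substitute $x=r\xi$:
\[
\|\phi_t-\phi_{t'}\|_*
=2\sqrt{2C_H}\int_0^\infty\xi^{H-5/2}\bigl(\sqrt{1+\xi}-1\bigr)\dd\xi
\int_Jr^{H-1}\dd r.
\]
The first integral is finite because
$\sqrt{1+\xi}-1\le\min(\xi,\sqrt\xi)$ and $1/2<H<1$. The second is at most
$(t-t')^H/H$ because $r^{H-1}$ is decreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tight}]
The Cauchy--Schwarz inequality gives $|\Theta_n(f)|\le n^3\|f\|_2$, so $Y_n$
is continuous by Lemma \ref{kernel}. Moreover, $Y_n(0)=0$, and the two
lemmas give
\[
\E|Y_n(t)-Y_n(t')|^2\le(4+c^2)|t-t'|^{2H}.
\]
Since $2H>1$, fact (i) applies.
\end{proof}

\begin{rem}\label{rem-tight}
The estimate for near pairs is the usual Schur test, used in the same way in
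\cite[Lemma 4.2]{BJQ10} and \cite[Lemma 3.2]{LD11}. The restriction to
coordinates within a factor of two already appears in \cite{BJT03}. The
simplification comes from \eqref{far}, which holds whether or not one
rectangle contains the other. In \cite{LD11}, non-nested rectangles are
handled separately in Lemmas 3.3--3.5, using the piecewise formula for
$g_s$, with constants that diverge as $s\downarrow0$.
\end{rem}

\section{Limit law of $Y_n$}\label{sec4}

\begin{prop}\label{fdd}
For all $t_1,\dots,t_d\in[0,1]$, the vector $(Y_n(t_1),\dots,Y_n(t_d))$
converges in law to $(B^H(t_1),\dots,B^H(t_d))$.
\end{prop}

We begin with kernels that stay away from the axes and from infinity.

\begin{lem}\label{clt}
If $f$ is continuous with compact support in $D$, then $\Theta_n(f)$
converges in law to a centered normal variable of variance $\|f\|_2^2$.
\end{lem}

\begin{proof}
Choose $0<\delta<L$ such that $G=[\delta,L]^2$ contains the support of $f$,
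and put $F(z)=\sqrt{xy}\,f(z)$. For $n\ge L$, \eqref{parity} gives
\begin{equation}\label{moment}
\E[\Theta_n(f)^k]=n^k\int_{G^k}F(z_1)\cdots F(z_k)\,
\e^{-2nA(z_1,\dots,z_k)}\dd z_1\cdots\mathrm{d}z_k.
\end{equation}
If $k$ is odd, the square $[0,\delta]^2$ is covered an odd number of times.
Thus $A\ge\delta^2$, and \eqref{moment} tends to $0$.

Let $k=2m$. Any $2m$ distinct numbers $x_1,\dots,x_{2m}$ \emph{induce} a
pairing of $\{1,\dots,2m\}$: match the indices of the two smallest numbers,
then those of the next two, and so on. For pairings $P$ and $Q$, let
$I_n(P,Q)$ be the part of \eqref{moment} where the abscissas induce $P$ and
the ordinates induce $Q$. Ties have measure zero, so \eqref{moment} equals
$\sum_{P,Q}I_n(P,Q)$. We claim that
\begin{equation}\label{claim}
\lim_{n\to\infty}I_n(P,Q)=
\begin{cases}
\|f\|_2^{2m},&P=Q,\\
0,&P\ne Q.
\end{cases}
\end{equation}
There are $(2m-1)!!$ pairings, so the claim shows that \eqref{moment} tends
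to the normal moment $(2m-1)!!\,\|f\|_2^{2m}$. The lemma then follows from
fact (iii).

To prove \eqref{claim}, make the substitution
\begin{align*}
x_i&=a_p,&x_j&=a_p+u_p/n&&\text{for each }p=\{i<j\}\in P,\\
y_i&=b_q,&y_j&=b_q+v_q/n&&\text{for each }q=\{i<j\}\in Q.
\end{align*}
Its Jacobian $n^{-2m}$ cancels the factor $n^k$, and we obtain
\begin{equation}\label{scaled}
I_n(P,Q)=\int_{[\delta,L]^{2m}\times\R^{2m}}\one_{\Omega_n}\,
F(z_1)\cdots F(z_{2m})\,\e^{-2nA(z_1,\dots,z_{2m})}\dd a\dd b\dd u\dd v.
\end{equation}
Here $\Omega_n$ is the set of $(a,b,u,v)$ for which all $z_i$ lie in $G$ and
the induced pairings are $P$ and $Q$. We apply dominated convergence.

\smallskip
(1) \emph{Domination.} Suppose that $(a,b,u,v)\in\Omega_n$ and
$\{i,j\}\in P$. A number $x$ strictly between $x_i$ and $x_j$ has an odd
number of the abscissas to its right. Hence $(x,y)$ is covered an odd number
of times whenever $0<y<\delta$. This gives $m$ oddly covered strips, of
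areas $\delta|u_p|/n$, in $\{x>\delta>y\}$. In the same way, $Q$ gives $m$
such strips, of areas $\delta|v_q|/n$, in $\{y>\delta>x\}$. The $2m$ strips
are disjoint, so
\begin{equation}\label{strips}
nA\ge\delta\sum_{p\in P}|u_p|+\delta\sum_{q\in Q}|v_q|.
\end{equation}
As $F$ is bounded, the integrand in \eqref{scaled} has an integrable
majorant that does not depend on $n$.

For the pointwise limit, fix $(a,b,u,v)$ such that the $a_p$ are distinct
points of $(\delta,L)$, the $b_q$ are distinct points of $(\delta,L)$, and
no $u_p$ or $v_q$ vanishes. This excludes only a null set. Then
$(a,b,u,v)\in\Omega_n$ for all large $n$, and $z_i\to z_i^*=(a_p,b_q)$,
where $p\in P$ and $q\in Q$ are the pairs containing $i$.

\smallskip
(2) \emph{The case $P\ne Q$.} For $i\ne j$, we have $z_i^*=z_j^*$ exactly
when $\{i,j\}\in P\cap Q$. Deleting these coincident pairs does not change
$A(z_1^*,\dots,z_{2m}^*)$, and it leaves a non-empty family of distinct
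points. Choose a member of this family with the largest sum of coordinates.
It lies outside the closed rectangles of all the others, so a small square
at the upper right corner of its own rectangle is covered exactly once by
the family. Hence $A(z_1^*,\dots,z_{2m}^*)>0$. By continuity,
$nA(z_1,\dots,z_{2m})\to\infty$, and therefore $I_n(P,Q)\to0$.

\smallskip
(3) \emph{The case $P=Q$.} Let $p=\{i<j\}\in P$. Up to a set of area
$O(n^{-2})$, the set $R_{z_i}\triangle R_{z_j}$ consists of a vertical strip
of height $b_p$ and thickness $|u_p|/n$ along the line $x=a_p$, and a
horizontal strip of length $a_p$ and thickness $|v_p|/n$ along the line
$y=b_p$. Among these $2m$ strips, parallel ones are disjoint for large $n$,
and perpendicular ones overlap in area $O(n^{-2})$. Consequently,
\[
nA(z_1,\dots,z_{2m})\to\sum_{p\in P}\bigl(b_p|u_p|+a_p|v_p|\bigr).
\]
Also, $F(z_1)\cdots F(z_{2m})\to\prod_pa_pb_pf(a_p,b_p)^2$. The limiting
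integral factorizes over the pairs:
\[
I_n(P,P)\to\biggl(\int_Gab\,f(a,b)^2\int_{\R^2}\e^{-2b|u|-2a|v|}
\dd u\dd v\dd a\dd b\biggr)^m=\|f\|_2^{2m}.
\]
This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fdd}]
Fix $\lambda_1,\dots,\lambda_d\in\R$ and let $f=\sum_j\lambda_j\phi_{t_j}$,
so that $\sum_j\lambda_jY_n(t_j)=\Theta_n(f)$. Since $\phi_0=0$,
Lemma \ref{kernel} shows that $\|f\|_2$ and $\|f\|_*$ are finite. By
polarization, it also shows that $\int_D\phi_t\phi_{t'}$ equals the
covariance \eqref{cov}. Thus $\sum_j\lambda_jB^H(t_j)$ has variance
$\|f\|_2^2$.

Take continuous functions $\chi_l\colon D\to[0,1]$ with compact support such
that $\chi_l\to1$ pointwise, and put $f_l=\chi_lf$. By Lemma \ref{second}
and dominated convergence,
\[
\sup_n\bigl|\E\e^{\ii\Theta_n(f)}-\E\e^{\ii\Theta_n(f_l)}\bigr|
\le\sup_n\E|\Theta_n(f-f_l)|
\le2\|f-f_l\|_2+\|f-f_l\|_*\to0
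\]
as $l\to\infty$. For fixed $l$, Lemma \ref{clt} gives
$\E\e^{\ii\Theta_n(f_l)}\to\exp(-\|f_l\|_2^2/2)$. Letting $n\to\infty$ and
then $l\to\infty$, we conclude that
\[
\E\exp\Bigl(\ii\sum_j\lambda_jY_n(t_j)\Bigr)\to\e^{-\|f\|_2^2/2}
=\E\exp\Bigl(\ii\sum_j\lambda_jB^H(t_j)\Bigr).
\]
L\'evy's continuity theorem finishes the proof.
\end{proof}

\begin{rem}\label{rem-limit}
Ordering the coordinates and keeping only the strips next to the axes, as in
\eqref{strips}, is a device used in \cite{BJT03,BJQ10} to bound even
moments. Here it supplies a majorant, and steps (2) and (3) find the exact
limits of the moments. This is what replaces the theorem of \cite{BJ00}. The
passage from $f_l$ to $f$ is a standard approximation argument, also used in
\cite{BJQ10,LD11}.
\end{rem}

By fact (ii), Propositions \ref{tight} and \ref{fdd} together prove
Theorem \ref{main}.

\end{document}
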